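# Ferromagnetism in the Kondo chain at finite coupling and positive electron density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-1/2 Kondo lattice model with $N$ conduction electrons on an open chain of $L$ sites, at densities $N/L$ bounded away from $0$, $1$ and $2$. We prove that every ground state has total spin $|L-N|/2$ once the antiferromagnetic coupling exceeds a threshold independent of $L$. The same holds after adding small, rotation-invariant interactions of finite range. This establishes the ferromagnetic phase that Sigrist, Tsunetsugu, Ueda and Rice derived from a truncated strong-coupling expansion. The proof combines a convergent local block-diagonalization, which needs no gap in the low-energy sector, with a bond-by-bond lower bound on the effective exchange.

## 1 Introduction

The subject of this paper is the total spin of the ground states of the one-dimensional Kondo lattice model away from half filling. At strong coupling each conduction electron binds a localized spin into a mobile singlet. The motion of these singlets is expected to align the remaining spins. The resulting unsaturated ferromagnet is one of the three phases in the standard phase diagram [TSU], and it is well documented numerically [MJRG, PK].

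Our purpose is to prove that this phase exists at fixed finite coupling, uniformly in the length of the chain. Two ingredients make this possible.

i) The high-energy local states can be eliminated *exactly* from the low-lying eigenvectors by a sequence of strictly local conjugations, although these eigenvectors are not separated from the rest of the spectrum by a uniform gap.

ii) The exchange between two consecutive unpaired spins is an operator on the charge degrees of freedom, and it has no definite sign. We show that its *expectation* is uniformly positive, at every bond, in the relevant ground states of a weakly interacting Fermi gas.

The total spin is known rigorously at half filling [T] and for a single electron [STU]; see [MNT] for extensions of the latter result. The closest earlier work is [STUR]. There the hopping is treated to second order, and the Perron–Frobenius theorem is applied to the truncated effective Hamiltonian; see the review [G], and [MT] for higher spins. For the full Hamiltonian, this gives ferromagnetism above a threshold that may depend on $L$. Indeed, the omitted terms are extensive and need not have the Perron–Frobenius sign, while the spin gap closes as $L\to\infty$. To our knowledge, a threshold independent of $L$ has not been obtained before at any positive density.

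Among other rigorous results on itinerant ferromagnets, [Sh] treats Kondo lattices with ferromagnetic coupling and specially chosen hopping. The multi-band Hubbard models of [TT1, TT2] have infinite repulsion and infinite band gap, and the recent stability theorem of [KM] concerns one hole.

Several of our tools have earlier sources. Local Schrieffer–Wolff transformations of finite order are discussed in [BDL]. Iterated, strictly local conjugations of increasing range were developed for gapped chains in [FP], and were combined in [DFPR] with Lieb–Robinson bounds that localize the resolvent. We use both devices, within a quadratic scheme of Nash–Moser type [Mo]. Our energy filter is the one used in quasi-adiabatic continuation [HW, BMNS], and the squeezed spin chain goes back to [OS].

### 1.1 Definition of the model

#### 1.1.1 The Kondo chain and its perturbations

Each site of $\Lambda=\{1,\dots,L\}$ carries electron operators $c_{x\sigma}$, with spin $\mathbf s_x$, and a localized spin-1/2 operator $\mathbf S_x$. For $t,J>0$ we set
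$$
K_\Lambda=-t\sum_{x=1}^{L-1}\sum_\sigma\big(c^\dagger_{x\sigma}c_{x+1,\sigma}+h.c.\big)+J\sum_{x}\mathbf s_x\cdot\mathbf S_x+\frac{t^2}{J}\sum_xW_x. \tag{1.1}
$$
Here $W_x$ is self-adjoint and supported in $[x,x+R]\cap\Lambda$, and $\|W_x\|\le\eta\le1$. It commutes with the electron number $\hat N$ and with all components of the total spin. The Kondo lattice model is the case $\eta=0$. We write $E(N,S)$ for the lowest energy with $N$ electrons and total spin $S$, and $E(N)=\min_SE(N,S)$.

The map $c_{x\uparrow}\mapsto(-1)^xc^\dagger_{x\downarrow}$, $c_{x\downarrow}\mapsto-(-1)^xc^\dagger_{x\uparrow}$ preserves the spin operators and the class (1.1), and it sends $N$ to $2L-N$. In the proofs we therefore take $N<L$, and we put $t=1$.

By a Jordan–Wigner transformation we regard (1.1) as a spin chain with eight states per site. This preserves supports of number-conserving operators in intervals. The group $G=SU(2)\times U(1)$ acts on-site, and an operator commuting with $G$ is called *invariant*.

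#### 1.1.2 The squeezed chain

The eight local states are:

- two states without an electron, which we call a *particle* with spin $\uparrow$ or $\downarrow$;
- the singlet $|\circ\rangle$, which we call a *vacancy*;
- three triplet states, with projection $q^T_x$;
- two doubly occupied states, with projection $q^D_x$.

Put $q_x=q_x^T+q_x^D$, $P_I=\prod_{x\in I}(1-q_x)$ and $P=P_\Lambda$. Then
$$
H:=K_\Lambda+\tfrac34J\hat N=JD+h+J^{-1}W,\qquad D=\sum_x\big(q_x^T+\tfrac32q^D_x\big),
$$
where $h$ is the hopping term and $W=\sum_xW_x$. The shift does not affect energy differences at fixed $N$. In the proofs, energies refer to $H$.

A vector in $\operatorname{Ran}P$ with $N$ electrons has $M=L-N$ particles. Label them from left to right, with positions $x_1<\dots<x_M$. This identifies the sector with
$$
\mathcal K_M=\ell^2(\Omega_M)\otimes(\mathbb C^2)^{\otimes M},
$$
where $\Omega_M$ is the set of $M$-element subsets of $\Lambda$. On the first factor we use hard-core boson operators $b_x$, with $n_x=b_x^\dagger b_x$ and $N_y=\sum_{x<y}n_x$. Define
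$$
T=-\sum_x\big(b_x^\dagger b_{x+1}+h.c.\big),\qquad \hat A_y=n_{y+1}\big(b_y^\dagger b_{y+2}+h.c.\big),\qquad A_j=\sum_y\hat A_y\,\mathbf 1(N_y=j-1).
$$
The operator $A_j$ shifts the particles $j$ and $j+1$ jointly by one site when they are adjacent. It is a partial isometry plus its adjoint, so $\|A_j\|\le2$. The same bound holds if the range of $y$ is restricted.

Let $Q_j$ be the singlet projection for the spins $j$ and $j+1$. On the total spin $S$ subspace of $k$ spins,
$$
\sum_{j=1}^{k-1}Q_j\ \ge\ \frac{k/2-S}{8k^2}. \tag{1.2}
$$
To see this, write a transposition as a product of adjacent ones, each used at most twice. The singlet projection $Q_{il}$ of any pair then satisfies $\|Q_{il}\psi\|\le2\sum_j\|Q_j\psi\|$, so $Q_{il}\le4k\sum_jQ_j$. Now sum over pairs and use $\sum_{i<l}Q_{il}=\frac12(\frac k2-S)(\frac k2+S+1)$.

#### 1.1.3 Lieb–Robinson bounds

Let $\mathbb E_{x,r}$ be the normalized partial trace over the sites outside $[x-r,x+r]$, and set
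$$
\|A\|_x=\|A\|+\sup_{r\in\mathbb N}\,r^{16}\|A-\mathbb E_{x,r}A\|.
$$
If $A'$ is supported in $[x-r,x+r]$, then $\|A-\mathbb E_{x,r}A\|\le2\|A-A'\|$.

Let $\tau_s$ be the Heisenberg dynamics of a finite-range interaction with uniformly bounded terms. The Lieb–Robinson bound [LR, NSY] provides $C$ and $v$, independent of $L$, such that
$$
\|\tau_s(A)-\mathbb E_{x,2r}\tau_s(A)\|\le Cr\|A\|e^{v|s|-r}
$$
for $A$ supported in $[x-r,x+r]$. For general $A$, apply this to $\mathbb E_{x,r}A$ when $r\ge 2v|s|+1$, and use the trivial bound otherwise. This gives
$$
\|\tau_s(A)\|_x\le C(1+|s|)^{16}\|A\|_x. \tag{1.3}
$$

We also fix a smooth function $g$ with $g(u)=1/u$ for $|u|\ge\frac12$. Since $g\in L^2$ and all its derivatives are integrable,
$$
g(u)=\int\hat g(s)e^{isu}ds,\qquad\int|\hat g(s)|(1+|s|)^pds<\infty\quad\text{for all }p. \tag{1.4}
$$

### 1.2 Main result

The following theorem is proved in Section 4.

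**Theorem.** *Let $0<\rho_0<\frac12$ and $R\in\mathbb N$. There are constants $J_0,\eta_0,c>0$ such that the following holds for $J\ge J_0t$, $\eta\le\eta_0$, and all $L,N$ with*
$$\rho_0\le|1-N/L|\le1-\rho_0 .$$

*(i) Every ground state of $K_\Lambda$ with $N$ electrons has total spin $S_0=|L-N|/2$.*

*(ii) The other spin sectors satisfy*
$$
E(N,S)-E(N)\ge c\,\frac{t^2}{J}\,\frac{S_0-S}{L^2}\quad(S<S_0),\qquad E(N,S)-E(N)\ge\frac J4\quad(S>S_0).
$$

**Remark 1.1.** The squared total spin is at least $\rho_0^2L^2/4$, so the ground states have ferromagnetic long-range order. The terms $W_x$ may have either sign and need not be translation invariant. They include small Hubbard interactions, longer-range hopping, and antiferromagnetic Heisenberg exchange.

**Remark 1.2.** The threshold $J_0$ depends on $\rho_0$, and our proof does not give its numerical value. We make no claim about conductivity, or about uniqueness of the ground-state multiplet.

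**Notation.**

1) An *interaction* $V=\sum_IV_I$ is a sum of self-adjoint terms supported in intervals $I\subseteq\Lambda$. Its norm is $|||V|||=\max_x\sum_{I\ni x}|I|^2\|V_I\|$.

2) The symbol $\mathcal O(\theta)$ denotes an interaction with invariant terms and norm at most $C\theta$.

3) Constants $C$ never depend on $L$, $N$, $J$ or $\eta$.

## 2 The block-diagonalization algorithm

In this section $N\le(1-\rho_0)L$, and $J$ is large depending on $\rho_0$ and $R$. One explicit conjugation produces the second-order terms. We then show that the low-lying eigenvectors obey local relations $q_x\psi=e_x\psi$ with $e_x$ small. The algorithm turns these relations into $q_x\psi=0$.

### 2.1 The first conjugation

For a bond $b$, let $h_b$ be its hopping term and $D_b$ the part of $D$ on its two sites. Define
$$
Z_b=D_b^{-1}(1-P_b)h_bP_b-h.c.,\qquad U_*=e^{Z_{\rm ev}/J}e^{Z_{\rm odd}/J},
$$
where $Z_{\rm ev}$ and $Z_{\rm odd}$ are the sums of $Z_b$ over even and odd bonds. Put
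$$h^{\rm diag}=\sum_b\big(P_bh_bP_b+(1-P_b)h_b(1-P_b)\big).$$

**Lemma 2.1.** *We have $H_1:=U_*HU_*^\dagger=JD+h^{\rm diag}+J^{-1}h^{(2)}$, where $h^{(2)}=\mathcal O(1)$ has finite range. On $\mathcal K_M$,*
$$
PH_1P=\tfrac12T\otimes1+J^{-1}\Big(V^{(2)}\otimes1+\sum_{j=1}^{M-1}A_j\otimes Q_j+\mathcal O(\eta+J^{-1})\Big), \tag{2.1}
$$
*where $V^{(2)}$ is a fixed, number-conserving, finite-range interaction of the hard-core bosons.*

*Proof.* With $Z=Z_{\rm ev}+Z_{\rm odd}$ we have $[Z,D]=h^{\rm diag}-h$. The unitary $U_*$ enlarges supports by at most two sites on each side. Taylor's formula, applied to each local term, gives
$$
h^{(2)}=W+[Z,h]+\tfrac12[Z,[Z,D]]+\tfrac12[[Z_{\rm ev},Z_{\rm odd}],D]+\mathcal O(J^{-1}).
$$
Since $DP=0$ and $ZP=D^{-1}(1-P)hP$, it follows that
$$
Ph^{(2)}P=-PhD^{-1}(1-P)hP+PWP+\mathcal O(J^{-1}).
$$

It remains to compute the hopping processes. Let $|s_{ey}\rangle$ be the singlet of an electron spin $e$ and the localized spin at $y$. The partial contraction $\langle s_{ez}|s_{ey}\rangle$ is $\frac12$ times the map carrying the spin state at $z$ to $y$. Hence $Ph^{\rm diag}P=PhP=\frac12T\otimes1$.

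In second order, the intermediate state has exactly one excited site, and both hops involve that site. The resulting terms are invariant and supported on two or three sites. If the support contains at most one particle, the term is independent of spin, by Schur's lemma. If it contains no vacancy, the term vanishes.

The only remaining process moves an electron from a singlet at $y$, through a triplet at a neighbour $x$, into a singlet at the other neighbour $z$ of $x$. Let $\mathsf X$ interchange the two unpaired spins, listed in spatial order. The amplitude is
$$
-\langle s_{ez}|\big(1-|s_{ex}\rangle\langle s_{ex}|\big)|s_{ey}\rangle=-\tfrac12\mathsf X+\tfrac14=Q_j-\tfrac14 ,
$$
where $j$ and $j+1$ are the labels of the two particles. Its action on positions, summed over $x$ and both directions, is $A_j$. The term $-\frac14\sum_y\hat A_y$ is included in $V^{(2)}$. ∎

### 2.2 Local relations for low-lying states

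Let $\mathcal V$ be the span of the eigenvectors of $H_1$ with $N$ electrons and energy at most $E(N)+J/4$. We write $A\equiv A'$ if $(A-A')\mathcal V=0$. This relation is preserved by multiplication *from the left*, by conjugation with elements of $G$, and by the dynamics of $H_1$.

**Lemma 2.2.** *There are invariant operators $e_x$ with $q_x\equiv e_x$ and $\|e_x\|_x\le CJ^{-2}$.*

*Proof.* We first compare neighbouring charge sectors. Let $\psi$ be a normalized ground state of $H$ with $N-1$ electrons. Let $k$ run over the on-site matrices $|\circ\rangle\langle\sigma|$ that turn a particle into a vacancy. They commute with $D$, and $\sum_k\|k\psi\|^2\ge\rho_0L$. Moreover,
$$
\big(E(N)-E(N-1)\big)\sum_k\|k\psi\|^2\le\sum_k\langle k\psi,[H,k]\psi\rangle\le CL.
$$
Thus $E(N-1)\ge E(N)-J/4$ for large $J$.

Now let $k=|\circ\rangle\langle\xi|$ act at $x$, where $\xi$ is one of the five excited basis states. Then $q_x=\sum_\xi k^\dagger k$, and $[D,k]=-\nu k$ with $\nu\in\{1,\frac32\}$. For an eigenvector $\psi\in\mathcal V$ with energy $E'$,
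$$
(H_1-E'+J\nu)k\psi=[H_1-JD,k]\psi .
$$
The vector $k\psi$ has $N$ or $N-1$ electrons. On both sectors $H_1-E'+J\nu\ge J/2$. Let $\tau_s$ be the dynamics of $H_1/J$. Then (1.4) gives
$$
k\equiv J^{-1}\int\hat g(s)e^{is\nu}\,\tau_s\big([h^{\rm diag},k]+J^{-1}[h^{(2)},k]\big)\,ds. \tag{2.2}
$$
By (1.3), we obtain $q_x\equiv e_x'$ with $\|e'_x\|_x\le C/J$.

Next, $[h^{\rm diag},k]$ vanishes on the range of $P_{[x-1,x+1]}$. It is therefore a sum of at most three terms $B_wq_w$, with $|w-x|\le1$ and $B_w$ local and bounded. Replacing each of these by $B_we'_w$ in (2.2) gains another factor $J^{-1}$. Finally we average over $G$, which does not increase $\|\cdot\|_x$. ∎

### 2.3 The algorithm

The next lemma describes one step of the iteration. It makes no reference to the Hamiltonian.

**Lemma 2.3.** *Let $\mathcal V$ be any $G$-invariant subspace. Suppose that $q_x\equiv e_x$ for all $x$, with $e_x$ invariant, $\|e_x\|\le\alpha\le1$ and $\|e_x\|_x\le\beta$. Let $r\in\mathbb N$ satisfy $r^{16}\alpha^2\le\beta$.*

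*Then there is an invariant unitary $U$ consisting of two layers of disjoint gates $e^{Z_i}$, each supported on at most $4r$ consecutive sites and with $\|Z_i\|\le4r\alpha$. The subspace $U\mathcal V$ obeys relations of the same form, with*
$$
\beta'=C_1r^2\beta,\qquad\alpha'=r^{-16}\beta' , \tag{2.3}
$$
*where $C_1\geq1$ is a universal constant.*

*Proof.* All intervals are intersected with $\Lambda$. Put $e_y^0=\mathbb E_{y,r}e_y$ and
$$
z_y=P_{[y-r,y)}\,q_y\,e_y^0 .
$$
Divide $\Lambda$ into consecutive blocks of length $2r$, the last one possibly shorter. Let $Z_i$ be the sum of $z_y^\dagger-z_y$ over the $i$-th block, and set
$$U=\prod_{i\text{ even}}e^{Z_i}\prod_{i\text{ odd}}e^{Z_i}.$$
The gates within each layer have disjoint supports, and $U$ enlarges supports by at most $8r$.

Fix $x$ and put $[A]=\|A\|_x+r^{16}\|A\|$. Below, all sites $y,w$ and the support of $B$ lie within distance $8r$ of $x$. Treating radii below and above a fixed multiple of $r$ separately, we find
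$$
[BA]\le C\|B\|\big(\|A\|_y+r^{16}\|A\|\big),\qquad[UAU^\dagger]\le C[A]. \tag{2.4}
$$
Write $A\approx A'$ if $A-A'\equiv A''$ for some $A''$ with $[A'']\le C\beta$. We have $\|e_y-e_y^0\|\le r^{-16}\beta$ and $\|e_y-e_y^0\|_y\le C\beta$. Hence (2.4) and $r^{16}\alpha^2\le\beta$ give three rules:

- (a) $Bq_y\approx Be_y^0$ if $\|B\|\le1$;
- (b) $Bq_y\equiv Be_y\approx0$ if $\|B\|\le\alpha$;
- (c) $Bq_wq_y\approx Bq_we_y^0=Be_y^0q_w\approx0$ if $\|B\|\le1$ and $|w-y|>r$.

By the second-order Taylor formula,
$$
U^\dagger q_xU=q_x+\sum_{|y-x|\le r}[q_x,z_y^\dagger-z_y]+B_x .
$$
The remainder $B_x$ is supported within distance $8r$ of $x$ and has norm at most $Cr^2\alpha^2$. Thus $[B_x]\le Cr^2\beta$.

Since $z_y^\dagger=z_y^\dagger q_y$, rule (b) disposes of $q_xz_y^\dagger$, $z_y^\dagger q_x$ and $z_yq_x$. Rule (a) gives
$$
q_xz_y=P_{[y-r,y)}q_yq_xe_y^0\approx P_{[y-r,y)}q_yq_x .
$$
The difference between $P_{[y-r,y)}$ and $P_{[x-r,y)}$ is, up to sign, a sum of at most $r$ products of commuting projections. Each product contains a factor $q_w$ with $w<x-r$ or $w<y-r$. By rule (c), we may therefore replace $P_{[y-r,y)}$ by $P_{[x-r,y)}$. The resulting sum telescopes:
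$$
\sum_{|y-x|\le r}P_{[x-r,y)}\,q_yq_x=\big(1-P_{[x-r,x+r]}\big)q_x=q_x .
$$
This cancels the leading term of $U^\dagger q_xU$.

The rules have been used at most $Cr^2$ times. Hence $U^\dagger q_xU\equiv R_x$ with $[R_x]\le Cr^2\beta$, and $q_x-UR_xU^\dagger$ annihilates $U\mathcal V$. Averaging $UR_xU^\dagger$ over $G$ and using (2.4) proves (2.3). ∎

### 2.4 Convergence and the effective Hamiltonian

**Theorem 2.4.** *There is an invariant unitary $\mathcal U$ with the following properties. It maps every eigenvector of $H$ with $N$ electrons and energy at most $E(N)+J/4$ into $\mathcal K_M$. Moreover, on $\mathcal K_M$,*
$$
H_{\rm eff}:=P\,\mathcal UH\mathcal U^\dagger P=\tfrac12T\otimes1+J^{-1}\Big(V^{(2)}\otimes1+\sum_jA_j\otimes Q_j+V'\Big), \tag{2.5}
$$
*where $V'=\mathcal O(\eta+J^{-1})$ is an interaction on $\operatorname{Ran}P$.*

*Proof.* Start from Lemma 2.2, with $\alpha_0=\beta_0=CJ^{-2}$. Apply Lemma 2.3 repeatedly, with $r_k=\lceil2^{(3/2)^k}\rceil$, and call the resulting unitaries $U_k$.

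We have $r_{k+1}\le2r_k^{3/2}$ and $\prod_{i\le k}r_i^2\le4^{k+1}r_k^6$. Since $r_k$ grows faster than any exponential, (2.3) yields
$$
\beta_{k+1}\le C\alpha_0r_k^7,\qquad\alpha_{k+1}\le C\alpha_0r_k^{-9}\le C\alpha_0r_{k+1}^{-6}.
$$
Also,
$$
r_{k+1}^{16}\alpha_{k+1}^2/\beta_{k+1}=r_{k+1}^{16}r_k^{-32}\beta_{k+1}\le C\alpha_0/r_k .
$$
Thus the hypotheses of Lemma 2.3 hold at every step if $\alpha_0$ is below a universal constant.

For fixed $L$ we have $\|U_k-1\|\le CL\alpha_k$, so $U_\infty=\lim_kU_k\cdots U_0$ exists. Since $\alpha_k\to0$, every $q_x$ annihilates $U_\infty\mathcal V$. We set $\mathcal U=U_\infty U_*$.

Let $A$ be supported within a fixed distance of $x$. Telescoping the successive conjugations gives
$$
U_\infty AU_\infty^\dagger=A+\sum_{k\ge0}A^{(k)},\qquad\|A^{(k)}\|\le Cr_k\alpha_k\|A\|\le C\alpha_0r_k^{-5}\|A\|, \tag{2.6}
$$
with $A^{(k)}$ supported within distance $Cr_k$ of $x$. Here we used that $\sum_{i\le k}r_i\le Cr_k$, so only a bounded number of gates of $U_k$ contribute.

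The range and the sum over $x$ cost a factor $Cr_k^3$ in the interaction norm. Conjugation by $U_\infty$ therefore changes $h^{\rm diag}+J^{-1}h^{(2)}$ by $\mathcal O(\alpha_0)$.

Finally, let $q$ be $q_x^T$ or $q_x^D$, and let $\tilde q=U_\infty qU_\infty^\dagger$. Since $qP=0$ and $\tilde q^2=\tilde q$,
$$P\tilde qP=P(\tilde q-q)^2P .$$
By (2.6), it follows that $JPU_\infty DU_\infty^\dagger P=\mathcal O(J\alpha_0^2)$. Hence $H_{\rm eff}=PH_1P+\mathcal O(J^{-2})$, and (2.1) completes the proof. ∎

## 3 The sign of the exchange

This section concerns spinless particles only. Let $V$ be an interaction of the hard-core bosons with number-conserving terms and $|||V|||\le K$. For $0<\varepsilon,\gamma\le1$ and a set of labels $\Gamma\subseteq\{1,\dots,M-1\}$, define on $\ell^2(\Omega_M)$
$$
H_\Gamma=T+\varepsilon V+\varepsilon\sum_{j\in\Gamma}(A_j-\gamma).
$$

**Theorem 3.1.** *Given $\rho_0$ and $K$, there are $\gamma,\varepsilon_0>0$ such that*
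$$\inf\operatorname{spec}H_\Gamma\ge\inf\operatorname{spec}H_\emptyset$$
*for all $\Gamma$, all such $V$, all $\varepsilon\le\varepsilon_0$, and all $L,M$ with $\rho_0\le M/L\le1-\rho_0$.*

Put $\mathcal E(M)=\min_\Gamma\inf\operatorname{spec}H_\Gamma$ and $\mu(M)=\mathcal E(M)-\mathcal E(M-1)$. A *minimizer* is a pair $(\Gamma,\Phi)$ with $H_\Gamma\Phi=\mathcal E(M)\Phi$ and $\|\Phi\|=1$. We write $\langle\cdot\rangle$ for expectations in $\Phi$.

We shall show that $\Phi$ is close to a Fermi sea near every site. This alone does not determine $\langle A_j\rangle$, because the label $j$ is a nonlocal observable. That difficulty is resolved in Section 3.3.

We use the Jordan–Wigner fermions $a_x=(-1)^{N_x}b_x$, with $a(f)=\sum_x\overline{f(x)}a_x$. Then $T=\sum_{x,z}\mathfrak h(x,z)a_x^\dagger a_z$, where $\mathfrak h=\mathfrak h_\Lambda$ is minus the adjacency matrix of $\Lambda$. The operators $\mathfrak h_{\mathbb Z}$ and $\mathfrak h_{\mathbb N}$ are defined in the same way. Finally, let
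$$
\zeta=\max_m\sum_{y\in\Lambda}\langle\mathbf 1(N_y=m)\rangle .
$$
For $0<m<M$, the sum is the mean spacing $\langle x_{m+1}-x_m\rangle$.

### 3.1 Removing and adding a particle

**Lemma 3.2.** *Let $(\Gamma,\Phi)$ be a minimizer with $2\le M<L$. Fix a real $F\in C_c^\infty(\mathbb R)$, $\kappa>0$ and $u\in\mathbb Z$. For $y,y+u\in\Lambda$, let*
$$
d_y=\begin{cases}a(F(\mathfrak h)\delta_{y+u})&\text{if }\operatorname{supp}F\subset[\mu(M)+\kappa,\infty),\\ a^\dagger(F(\mathfrak h)\delta_{y+u})&\text{if }\operatorname{supp}F\subset(-\infty,\mu(M+1)-\kappa].\end{cases}
$$
*In either case, for all $y$ and all $m\in\mathbb Z$,*
$$
\|d_y\Phi\|^2\le C\varepsilon,\qquad\sum_y\|\mathbf 1(N_y=m)\,d_y\Phi\|^2\le C\sqrt\varepsilon\,\zeta , \tag{3.1}
$$
*where $C$ depends only on $K,F,\kappa,u$.*

*Proof.* We treat removal first. Put $\ell=\varepsilon^{-1/2}$ and $\chi(k)=(1-|k|/\ell)_+$, and define
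$$
\Psi=\chi(N_y-m)\Phi,\qquad w_{y,m}=\big\|(1+|N_y-m|/\ell)^{-1}\Phi\big\| .
$$

*Step 1: localizing the label.* Only terms whose support contains both $y-1$ and $y$ can fail to commute with $N_y$. A term $V_I$ changes $N_y$ by at most $|I|$. Hence
$$
\|[V_I,\chi(N_y-m)]\Phi\|\le2\|V_I\|\,\big\|\mathbf 1(|N_y-m|\le\ell+|I|)\Phi\big\|\le C|I|\,\|V_I\|\,w_{y,m}.
$$
The hopping contributes at most $Cw_{y,m}/\ell$, and only two of the operators $\hat A_z$ contribute. Therefore
$$
\|(H_\Gamma-\mathcal E(M))\Psi\|\le C\sqrt\varepsilon\,w_{y,m}. \tag{3.2}
$$

*Step 2: deleting a label.* Let $s$ be the indicator function of $\Gamma$, so that $\sum_{j\in\Gamma}A_j=\sum_z\hat A_zs(N_z+1)$. Let $j_0$ be the point of $\{1,\dots,M-1\}$ closest to $m$. Define $\Gamma'\subseteq\{1,\dots,M-2\}$ by the indicator
$$s'(i)=s(i)\quad(i<j_0),\qquad s'(i)=s(i+1)\quad(i\ge j_0).$$

Move $a_x$ to the left through $\hat A_zs'(N_z+1)$, and put $i=N_z+1$.

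- If $z+2<x$, the result is $a_x\hat A_zs'(i)$. Here $i\le N_x$, and $s'(i)\ne s(i)$ requires $i\ge j_0$.
- If $z>x$, the result is $a_x\hat A_zs'(i-1)$. Here $i>N_x$, and $s'(i-1)\ne s(i)$ requires $i\le j_0$.

Apart from three values of $z$, only labels between $j_0$ and $N_x$ thus contribute to the difference. Each contributes $a_x$ times an operator of norm at most $2$ that commutes with $N_x$. On $\Psi$ we have $|N_x-j_0|\le\ell+|x-y|+1$.

In addition, $\|[V,a_x]\|\le2K$, $[T,a_x]=-\sum_z\mathfrak h(x,z)a_z$, and $|\Gamma|-|\Gamma'|\in\{0,1\}$. Let $\mathcal H=H_{\Gamma'}-\mathcal E(M-1)\ge0$ on the sector with $M-1$ particles. Together with (3.2), these facts give
$$
(\mathcal H-\mu(M))a_x\Psi+\sum_z\mathfrak h(x,z)a_z\Psi=r_x,\qquad\|r_x\|\le C\sqrt\varepsilon\,(1+|x-y|)\,w_{y,m}. \tag{3.3}
$$

*Step 3: inversion.* Regard (3.3) as an equation in $\ell^2(\Lambda)\otimes\ell^2(\Omega_{M-1})$. On the range of $F(\mathfrak h)\otimes1$, the operator on the left is at least $\kappa$. By (1.4),
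$$
d_y\Psi=\frac1\kappa\int\hat g(s)\sum_x\big[F(\mathfrak h)e^{is\mathfrak h/\kappa}\big](y+u,x)\;e^{is(\mathcal H-\mu(M))/\kappa}\,r_x\,ds .
$$
The commutators of $\mathfrak h$ with the position operator are bounded. Hence $\sum_x(1+|x-y|)^4|e^{is\mathfrak h}(y,x)|^2\le C(1+|s|)^4$, and by the Cauchy–Schwarz inequality
$$\sum_x(1+|x-y|)\,|e^{is\mathfrak h}(y,x)|\le C(1+|s|)^2 .$$
Writing $F$ as a Fourier integral, we conclude that $\|d_y\Psi\|\le C\sqrt\varepsilon\,w_{y,m}$.

The operator $d_y$ is a sum of two bounded parts, which change $N_y$ by $0$ and by $-1$. Commuting it with $\chi(N_y-m)$ therefore costs at most $Cw_{y,m}/\ell$. Thus
$$
\|\chi(N_y-m)d_y\Phi\|^2\le C\varepsilon\,w_{y,m}^2 .
$$
Summing over $m\in\mathbb Z$ gives the first bound in (3.1), since $\sum_m\chi(m)^2\ge\ell/C$ and $\sum_mw_{y,m}^2\le C\ell$. Summing over $y$ gives the second, since $\chi(0)=1$ and $\sum_yw_{y,m}^2\le C\ell\zeta$.

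For addition, define $s'$ by inserting a zero at position $j_0$. The same comparison gives (3.3) with $a_x^\dagger$ in place of $a_x$ and with the operator $\mathcal H+\mu(M+1)-\mathfrak h$ on the left, where now $\mathcal H=H_{\Gamma'}-\mathcal E(M+1)\ge0$. The rest of the argument is unchanged. ∎

### 3.2 Chemical potential and spacings

In Sections 3.2–3.4 we consider a sequence of systems and minimizers with
$$\varepsilon\to0,\qquad L\to\infty,\qquad M/L\to\rho\in(0,1).$$
We put $\mu_F=-2\cos\pi\rho$.

**Lemma 3.3.** *Both $\mu(M)$ and $\mu(M+1)$ converge to $\mu_F$, and $\zeta$ remains bounded.*

*Proof.* Let $M'\in\{M,M+1\}$, and let $\kappa>0$ be small. Suppose that $\mu(M')\le\mu_F-3\kappa$ along a subsequence. Choose $F$ supported in $[\mu_F-2\kappa,\infty)$ and equal to $1$ on $[\mu_F-\kappa,2]$.

Apply the first bound in (3.1) to a minimizer with $M'$ particles, and sum over $y$. The mean number of particles in modes above $\mu_F-\kappa$ is then at most $C\varepsilon L$. The eigenvalues of $\mathfrak h$ are $-2\cos(\pi k/(L+1))$, $1\le k\le L$, so this contradicts $M'/L\to\rho$.

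Likewise, suppose that $\mu(M')\ge\mu_F+3\kappa$. Adding a particle to a minimizer with $M'-1$ particles shows that the modes below $\mu_F+\kappa$ contain at most $C\varepsilon L$ holes on average. This is again impossible. Thus Lemma 3.2 eventually applies to every fixed $F$ supported strictly on one side of $\mu_F$.

To bound $\zeta$, choose $F$ supported below $\mu_F$ with $F(\mathfrak h_{\mathbb Z})\delta_0\neq0$. By polynomial approximation of $F$, there are a radius $r$ and a nonzero $f$ supported in $[-r,r]$ whose translates $f_y$ satisfy
$$\|f_y-F(\mathfrak h)\delta_y\|\le\|f\|/10\qquad\text{whenever }[y-r,y+r]\subseteq\Lambda .$$
For such $y$, let $\Xi_y$ project onto the configurations with no particle in this window. Then $\Xi_ya(f_y)a^\dagger(f_y)=\|f\|^2\Xi_y$, and therefore
$$
\|f\|\,\|\Xi_y\mathbf 1(N_y=m)\Phi\|\le\big\|\mathbf 1(N_y\in\{m,m+1\})\,a^\dagger(f_y)\Phi\big\| .
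$$
Replacing $a^\dagger(f_y)$ by $d_y$ costs at most $\frac1{10}\|f\|\,\|\mathbf 1(|N_y-m|\le1)\Phi\|$. By (3.1),
$$
\sum_y\langle\Xi_y\mathbf 1(N_y=m)\rangle\le\big(C\sqrt\varepsilon+\tfrac6{100}\big)\zeta\le\zeta/2
$$
for small $\varepsilon$. In any configuration, all but at most $2r+1$ of the sites with $N_y=m$ have an empty window contained in $\Lambda$. Hence $\zeta\le2r+1+\zeta/2$. ∎

### 3.3 Labels in the bulk

**Lemma 3.4.** *If $j\to\infty$ and $M-j\to\infty$, then*
$$
\langle A_j\rangle\longrightarrow\frac{2\sin\pi\rho}{\pi^2\rho}\,\big(\sin\pi\rho-\pi\rho\cos\pi\rho\big)>0 . \tag{3.4}
$$

*Proof.* Let $\Pi=\mathbf 1(\mathfrak h_{\mathbb Z}<\mu_F)$. Its kernel is $\Pi(x,z)=\pi_{x-z}$, with $\pi_k=\sin(\pi\rho k)/(\pi k)$ and $\pi_0=\rho$. Let $\omega$ be the quasi-free state with $\omega(a^\dagger(u)a(v))=\langle v,\Pi u\rangle$. An *annihilator* is an operator $a(f)$ with $\Pi f=0$, or $a^\dagger(f)$ with $\Pi f=f$.

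Since $\hat A_0=-(a_0^\dagger n_1a_2+h.c.)$, Wick's rule gives $\omega(\hat A_0)=2(\pi_1^2-\rho\pi_2)$. The claimed limit is thus $\omega(\hat A_0)/\rho$. Put
$$O=\hat A_0-\rho^{-1}\omega(\hat A_0)\,n_0,\qquad\text{so that}\quad\omega(O)=0 .$$

Embed $\Phi$ in the Fock space over $\ell^2(\mathbb Z)$, and take one copy of this space for each $y\in\Lambda$. On the direct sum, let every fermionic operator act in the $y$-th copy through its translate by $y$. Define
$$
\hat\Phi=\bigoplus_y\Phi,\qquad\mathcal N=\bigoplus_y(N_y-j+1),\qquad\Theta_k=\mathbf 1(\mathcal N=k).
$$
The operator $a_x$ lowers $\mathcal N$ by one if $x<0$, and commutes with $\mathcal N$ otherwise. Also $\|\Theta_k\hat\Phi\|^2\le\zeta\le C$.

Put $o_k=\langle\hat\Phi,O\Theta_k\hat\Phi\rangle$. Since $\sum_yn_y\mathbf 1(N_y=j-1)=1$, we have $o_0=\langle A_j\rangle-\omega(\hat A_0)/\rho$. Pass to a subsequence along which every $o_k$ converges, to $\bar o_k$ say. It suffices to show that $\bar o_0=0$.

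*Step 1: annihilators.* We claim that for each fixed $k$ and each annihilator $d$,
$$\|\Theta_kd\hat\Phi\|\to0 . \tag{3.5}$$
The operator $\Theta_kd$ only involves components of $\Phi$ with $|N_y-(j-1+k)|\le1$. The contributing sites $y$ are therefore at a diverging distance from both ends. At these sites, $F(\mathfrak h)\delta_{y+u}$ is uniformly approximated by the translate of $F(\mathfrak h_{\mathbb Z})\delta_u$. So (3.5) follows from (3.1) and Lemma 3.3 when $f=F(\mathfrak h_{\mathbb Z})\delta_u$. Such vectors span dense subspaces of $\operatorname{Ran}\Pi$ and $\operatorname{Ran}(1-\Pi)$. Since $\|\Theta_kd\hat\Phi\|\le C\|f\|$, the claim follows.

For $p\in\mathbb N$ put $\chi_p(i)=(1-|i|/p)_+$ and $\Psi_{p,k}=\chi_p(\mathcal N-k)\hat\Phi$. Commuting $d$ with the cutoff and using (3.5), we obtain
$$
\|\Psi_{p,k}\|\le C\sqrt p,\qquad\limsup\|d\Psi_{p,k}\|\le C\|f\|/\sqrt p . \tag{3.6}
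$$
Here and below, $C$ is independent of $f$ and $p$.

*Step 2: an operator that shifts the label.* We construct an operator that raises $\mathcal N$ by one and nearly fixes the state. It exists because the block of $\Pi$ connecting the two half-lines is not compact. The same fact underlies the classical non-implementability of half-line gauge transformations [SS].

Let $r_i=2^{i_0+i}$. Let $u_i$ and $v_i$ be the normalized restrictions of $e^{\mathrm i\pi\rho x}$ to $[-2r_i,-r_i)$ and $(r_i,2r_i]$, respectively. Then
$$
\lambda_i:=\langle v_i,\Pi u_i\rangle=\frac1{r_i}\sum_{x,z}\frac{1-e^{-2\pi\mathrm i\rho(z-x)}}{2\pi\mathrm i(z-x)} ,
$$
where $x$ and $z$ run over the two supports. The non-oscillating part has modulus at least $1/(8\pi)$. The oscillating part is at most $C/r_i$, by summation by parts. We fix $i_0\ge1$ so large that $|\lambda_i|\ge1/(16\pi)$, and define
$$
X=\frac1{p^2}\sum_{i=1}^{p^2}\lambda_i^{-1}a^\dagger(u_i)a(v_i).
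$$
Then $\|X\|\le C$, $[X,O]=0$ and $\Theta_{k+1}X=X\Theta_k$.

Decompose $u_i$ and $v_i$ with respect to $\Pi$, and normal order. We find that $X-1$ is the sum of terms ending in an annihilator and of
$$
Y^\dagger=d\Gamma(B),\qquad B=\frac1{p^2}\sum_i\lambda_i^{-1}(1-\Pi)|u_i\rangle\langle v_i|\Pi ,
$$
where $d\Gamma$ denotes second quantization. The families $(u_i)$ and $(v_i)$ are orthonormal, so $\operatorname{tr}B^\dagger B\le C/p^2$. Moreover,
$$[Y,Y^\dagger]=d\Gamma(B^\dagger B-BB^\dagger)\le\operatorname{tr}B^\dagger B,$$
and every term of $Y$ ends in an annihilator. Consequently, for every vector $\Psi$,
$$
\|(X-1)\Psi\|\le\frac Cp\|\Psi\|+C\max_d\|d\Psi\| ,
$$
where the maximum runs over finitely many annihilators of norm at most one. The same bound holds for $X^\dagger$.

Apply this to $\Psi_{p,k}$. Use (3.6) and the identity
$$\Theta_k(X-1)\Psi_{p,k}=\Theta_k(X-1)\hat\Phi-p^{-1}X\Theta_{k-1}\hat\Phi,$$
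together with its analogue for $X^\dagger$. We obtain
$$
\limsup\Big(\|\Theta_k(X-1)\hat\Phi\|+\|\Theta_k(X^\dagger-1)\hat\Phi\|\Big)\le C/\sqrt p .
$$
The identity $\langle\hat\Phi,O\Theta_{k+1}X\hat\Phi\rangle=\langle X^\dagger\hat\Phi,O\Theta_k\hat\Phi\rangle$ now gives $|\bar o_{k+1}-\bar o_k|\le C/\sqrt p$. As $p$ is arbitrary, $\bar o_k$ is independent of $k$.

*Step 3: averaging over labels.* Since $\omega(O)=0$, normal ordering expresses $O$ as a finite sum of terms $B'd$ and $d^\dagger B'$, with $d$ an annihilator and $B'$ bounded. By (3.6),
$$
|\bar o_0|\sum_k\chi_p(k)^2=\lim|\langle\Psi_{p,0},O\Psi_{p,0}\rangle|\le C .
$$
Letting $p\to\infty$ gives $\bar o_0=0$. The limit in (3.4) is positive because $\sin\theta>\theta\cos\theta$ on $(0,\pi)$. ∎

### 3.4 Labels near the boundary

Let $\varphi$ be the ground state of $T$ with $M$ particles, and put $\theta_x=\pi x/(L+1)$. The Slater determinant $\det[\sin k\theta_{x_i}]$ reduces to a Vandermonde determinant:
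$$
\varphi(x_1,\dots,x_M)=\mathrm{const}\prod_i\sin\theta_{x_i}\prod_{i<l}(\cos\theta_{x_i}-\cos\theta_{x_l})>0 . \tag{3.7}
$$

**Lemma 3.5.** *If $j$ or $M-j$ is constant along the sequence, then $\liminf\langle A_j\rangle>0$.*

*Proof.* By reflection we may take $j$ constant. For fixed $y$, we have $F(\mathfrak h)\delta_y\to F(\mathfrak h_{\mathbb N})\delta_y$. By (3.1) and Lemma 3.3, every weak limit of the states $\Phi$ is annihilated by all annihilators of $\Pi_+=\mathbf 1(\mathfrak h_{\mathbb N}<\mu_F)$. It therefore equals the corresponding quasi-free state $\omega_+$. The states $\varphi$ also converge to $\omega_+$.

The operators $B_y=\hat A_y\mathbf 1(N_y=j-1)$ are local on the half-line, and (3.7) shows that $\omega_+(B_y)\ge0$. Moreover,
$$
\Big|\sum_{y>r}\langle B_y\rangle\Big|\le2\langle\mathbf 1(x_j>r)\rangle\le2j\zeta/r .
$$
It is thus enough to prove that $\omega_+(B_j)>0$.

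Let $\mathcal C$ be the event that the occupied sites in $[1,j+2]$ are exactly $1,\dots,j-1,j+1,j+2$. On $\mathcal C$, the operator $B_j$ replaces the site $j+2$ by $j$. This multiplies (3.7) by
$$
\frac{\sin\theta_j}{\sin\theta_{j+2}}\prod_z\frac{|\cos\theta_j-\cos\theta_z|}{|\cos\theta_{j+2}-\cos\theta_z|},
$$
where $z$ runs over the other occupied sites. The factors with $z>j+2$ are at least one. The finitely many remaining factors have positive limits as $L\to\infty$. Hence $\omega_+(B_j)\ge c_j\,\omega_+(\mathcal C)$ with $c_j>0$.

Finally, a nonzero trigonometric polynomial cannot vanish on an interval. So the compression of $\Pi_+$ to $[1,j+2]$ has all its eigenvalues in $(0,1)$. The reduced density matrix of $\omega_+$ on this interval is then strictly positive, and $\omega_+(\mathcal C)>0$. ∎

### 3.5 Proof of Theorem 3.1

Suppose that the theorem fails. Then there is a sequence of systems with $\gamma,\varepsilon\to0$ in which the minimum over $\Gamma$ is not attained at the empty set. Choose a minimizer $(\Gamma,\Phi)$ and a label $j\in\Gamma$. Then
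$$
\mathcal E(M)\le\langle H_{\Gamma\setminus\{j\}}\rangle=\mathcal E(M)-\varepsilon\big(\langle A_j\rangle-\gamma\big),
$$
so $\limsup\langle A_j\rangle\le0$.

If $L\to\infty$ along a subsequence, a further subsequence satisfies the hypotheses of Lemma 3.4 or Lemma 3.5. This is a contradiction.

Otherwise we may assume that $L$, $M$ and $j$ are constant. Then $\Phi$ converges to $\varphi$ up to a phase. Since $1\le j<M<L$, the operator $A_j$ is nonzero, and its matrix elements are nonnegative. By (3.7), $\langle\varphi,A_j\varphi\rangle>0$, which is again a contradiction. ∎

## 4 Proof of the main theorem

We take $t=1$ and $M=L-N$, so that $\rho_0\le M/L\le1-\rho_0$. We start from the effective Hamiltonian (2.5).

**The remainder.** Consider a term $V'_I$ on the subspace with $k$ particles in $I$. The fully symmetric spin subspace is irreducible under $SU(2)$, and it is the only subspace of $(\mathbb C^2)^{\otimes k}$ with spin $k/2$. By Schur's lemma, $V'_I$ acts there as $V_I^c\otimes1$, where $V^c_I$ acts on positions and $\|V_I^c\|\le\|V'_I\|$.

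The self-adjoint difference $Y_I=V'_I-V_I^c\otimes1$ vanishes on symmetric spin states. By (1.2),
$$
Y_I\ge-16|I|^2\|V'_I\|\sum_j\mathbf 1(x_j,x_{j+1}\in I)\otimes Q_j .
$$
Summing over $I$ gives
$$
Y:=\sum_IY_I\ge-C(\eta+J^{-1})\sum_jQ_j. \tag{4.1}
$$

Put $V=\frac12\big(V^{(2)}+\sum_IV_I^c\big)$ and $\varepsilon=4/J$. Then $|||V|||\le K$, with $K$ depending only on $R$, and
$$
2H_{\rm eff}=H_\emptyset\otimes1+\frac2J\Big(\sum_jA_j\otimes Q_j+Y\Big).
$$
Take $\gamma$ and $\varepsilon_0$ from Theorem 3.1. Choose $J_0$ and $\eta_0$ so that Theorem 2.4 applies, $\varepsilon\le\varepsilon_0$, and the coefficient in (4.1) is at most $\gamma/2$.

**Even and odd bonds.** With these choices,
$$
2H_{\rm eff}-\frac\gamma J\sum_jQ_j\ \ge\ \frac12\sum_{i=0,1}\Big(H_\emptyset\otimes1+\varepsilon\sum_{j\equiv i\ (\mathrm{mod}\,2)}(A_j-\gamma)\otimes Q_j\Big).
$$
Within each bracket the projections $Q_j$ commute. Each bracket is therefore a direct sum of operators $H_\Gamma$. By Theorem 3.1, it is bounded below by $E_c:=\inf\operatorname{spec}H_\emptyset$. Thus
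$$
H_{\rm eff}\ge\frac{E_c}2+\frac\gamma{2J}\sum_{j=1}^{M-1}Q_j. \tag{4.2}
$$
On fully symmetric spin states, $H_{\rm eff}$ equals $\frac12H_\emptyset\otimes1$. Since $H_{\rm eff}$ is a compression of $\mathcal UH\mathcal U^\dagger$, the variational principle gives $E(N)\le E_c/2$.

**Conclusion.** Let $\psi$ be a normalized eigenvector of $H$ with $N$ electrons, total spin $S$, and energy $E'\le E(N)+J/4$. By Theorem 2.4, $\mathcal U\psi$ lies in $\mathcal K_M$, and it has the same total spin. Hence $S\le M/2=S_0$, which proves the second bound in (ii).

Moreover, $E'=\langle\mathcal U\psi,H_{\rm eff}\,\mathcal U\psi\rangle$. By (4.2) and (1.2),
$$
E'-E(N)\ge\frac{\gamma}{16J}\,\frac{S_0-S}{M^2}\ge\frac{\gamma}{16J}\,\frac{S_0-S}{L^2}.
$$
For eigenvectors with $E'>E(N)+J/4$, the bound by the last expression holds trivially. This proves the first bound in (ii), with $c=\gamma/16$. Statement (i) follows from the two bounds. ∎
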